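# A short proof of the Monneau–Weiss limit theorem for solid combustion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monneau and Weiss proved that, in one space dimension, the high activation energy limit of the solid combustion system is a Stefan problem with memory. Whether a point has burnt is decided by the largest temperature it has experienced. We give a short proof based on one barrier lemma: when a point first reaches a given temperature below ignition, the temperature on one side of it lies above an explicit linear function. The proof uses no energy estimate and no regularity of level sets. It also removes the assumptions that the initial temperatures converge in $C^1$ and that their limit has only simple zeros.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^n$ be a bounded $C^1$ domain and $Q_T=(0,T)\times\Omega$. For $0<\varepsilon<1$, let $u_\varepsilon\in\bigcap_T W^{2,1}_2(Q_T)$ be a strong solution of

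$$
\partial_tu_\varepsilon-\Delta u_\varepsilon=f_\varepsilon:=v^0_\varepsilon\,\partial_t\chi_\varepsilon,
\qquad
\chi_\varepsilon(t,x)=1-\exp\Big(-\frac1\varepsilon\int_0^tg_\varepsilon(u_\varepsilon(s,x))\,ds\Big),
\tag{1}
$$

with $u_\varepsilon(0)=u_\varepsilon^0$ and homogeneous Neumann boundary conditions. Here $u_\varepsilon$ is the temperature, $v^0_\varepsilon$ the initial amount of fuel, and $\chi_\varepsilon$ the burnt fraction. We assume the following, all of which is implied by the standing assumptions of [1, §3].

* **(G0)** $g_\varepsilon$ is piecewise continuous and $0\le g_\varepsilon(z)\le C_\varepsilon(1+|z|)$.
* **(G1)** $g_\varepsilon/\varepsilon\to0$ locally uniformly on $(-\infty,0)$ as $\varepsilon\to0$.
* **(G2)** $g_\varepsilon/\varepsilon\to\infty$ locally uniformly on $(0,\infty)$ as $\varepsilon\to0$.
* **(D)** $0\le v^0_\varepsilon\le C$ and $u^0_\varepsilon\ge-K$, with $C,K>0$. The family $(u^0_\varepsilon)$ is bounded in $L^2(\Omega)$, and $u^0_\varepsilon\to u^0$, $v^0_\varepsilon\to v^0$ in $L^1(\Omega)$.

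Let $H$ be the Heaviside graph: $H(z)=\{0\}$ for $z<0$, $H(0)=[0,1]$, and $H(z)=\{1\}$ for $z>0$. The limit problem is

$$
\partial_tu-v^0\partial_t\chi=\Delta u,\qquad \partial_\nu u=0,\qquad u(0)=u^0+v^0H(u^0),
\tag{2}
$$

where $\chi$ starts from $H(u^0)$. As in [1], this initial-boundary value problem is understood in the sense of distributions. The initial values then enter through $u(0)-v^0\chi(0)=u^0$, and (2) means that

$$
\int_\Omega (u-v^0\chi)(t)\,\phi=\int_\Omega u^0\phi+\int_0^t\!\!\int_\Omega u\,\Delta\phi\qquad\text{for a.e. }t>0,
\tag{3}
$$

for every $\phi$ in the domain of the Neumann Laplacian with $\phi$ and $\Delta\phi$ bounded. This reading is necessary. Appendix A shows that the initial condition can fail as a statement about $\lim_{t\downarrow0}u(t)$, even under all the hypotheses of [1].

**Theorem.** *The family $(u_\varepsilon)$ is precompact in $L^1(Q_T)$ for every $T$. Let $u$ be a limit along a sequence $\varepsilon_m\to0$, and put*

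$$M(t,x)=\operatorname*{ess\,sup}_{0<s<t}u(s,x).$$

*There is a function $\chi$ with values in $[0,1]$, nondecreasing in $t$, with the following properties.*

**(a)** *The pair $(u,\chi)$ solves (2), $u$ is supercaloric, and $\chi=1$ a.e. on $\{M>0\}$.*

**(b)** *If $\partial_tu_\varepsilon\ge0$, then $\chi\in H(u)$ a.e.*

**(c)** *Let $n=1$, and suppose that*

$$
\limsup_{\varepsilon\to0,\ x\to b}u^0_\varepsilon(x)<0\qquad\text{for a.e. } b \text{ with } u^0(b)<0.
\tag{4}
$$

*Then $\chi=0$ a.e. on $\{M<0\}$. Hence $\chi\in H(M)$ a.e.*

Condition (4) holds whenever $u^0_\varepsilon$ converges uniformly to a continuous function. The zero set of that function may be arbitrary.

### Previous results

Matkowsky and Sivashinsky [3] derived a singular limit formally, and Logak and Loubeau [4] proved convergence for planar travelling waves. Parts (a) and (b) are due to Monneau and Weiss ([2] and [1, Theorem 4.1]).

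Part (c) is the main theorem of [1], Theorem 5.1 there. It is proved there under the stronger assumption that $u_\varepsilon^0\to u^0$ in $C^1$ and $(u^0)'\ne0$ on $\{u^0=0\}$. I know of no proof other than that of Monneau and Weiss.

The difficulty is that $L^1$ convergence does not control a supremum in time. A thin, fast peak of $u_\varepsilon$ might burn the fuel and be invisible in the limit. The argument in [1] excludes this in four stages:

1. It proves uniform $L^2$ and truncated $L^2(H^1)$ estimates.
2. It chooses regular level sets, modifies the superlevel sets, and decomposes their boundaries into boundedly many piecewise $C^1$ graphs.
3. It uses the gradient estimate to extract an almost horizontal branch.
4. It excludes that branch by integrating by parts on a curved space-time domain.

### What is new

Lemma 2 below replaces these four stages. It shows that a peak arriving at a point for the first time has a tail of fixed width on one side, whatever its speed. Such a tail survives in the limit. No front has to be followed, and slow and fast fronts are treated alike. The lemma is local and needs only continuity across the hot region, which is why (4) suffices.

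Sections 2 and 3 contain the whole proof, including compactness, and use no result of [1] or [2]. The appendices are not part of the proof. Appendix B gives short proofs of the two remaining results of [1], on pulsating waves. The non-monotone case in dimension $n\ge2$, left open in [1], is not addressed here.

Combining the maximum principle on connected components with plane topology is the classical method of Nickel [5] and Matano [6] for counting sign changes. The observation that hot regions cannot appear spontaneously, and the use of Lebesgue points, also occur in [1].

## 2. The barrier lemma

"Caloric" means solving the heat equation; such functions are smooth. The parabolic boundary $\partial_pR$ of a rectangle $R=[0,s]\times[\alpha,\beta]$ consists of its bottom and its two closed lateral sides.

We use one standard consequence of the Jordan curve theorem: *two paths in $R$ must meet if their four endpoints lie on $\partial R$ in alternating order.*

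The first lemma is a form of the maximum principle.

**Lemma 1.** *Let $c>0$, and let $z\in C(R)$ be caloric at the interior points where $0<z<c$. Then every point of $\{z>0\}$ is joined to $\partial_pR$ by a path in $\{z>0\}$.*

*Proof.* The components of $\{z>0\}$ are relatively open and path connected. Suppose that a component $U$ misses $\partial_pR$. Then $z\mathbf 1_U$ is continuous on $R$ and vanishes on $\partial_pR$.

For small $\eta\in(0,c/(1+s))$, the function $z\mathbf 1_U-\eta(1+t)$ is negative on $\partial_pR$ and positive at some point with $t<s$. An earliest zero of this function is therefore an interior point of $R$ lying in $U$. At that point $0<z<c$, $z_t\ge\eta$ and $z_{xx}\le0$, a contradiction. ∎

**Lemma 2.** *Let $R=[0,s]\times[b-r,b+r]$. Let $w\in C(R)$ satisfy $w\ge-K$ and be caloric at the interior points where $w<\lambda$. Suppose that*

$$w(0,\cdot)<\lambda,\qquad w(t,b)<\lambda\ \text{ for }t<s,\qquad w(s,b)=\lambda .$$

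*Then, on at least one of the intervals $[b-r,b]$ and $[b,b+r]$,*

$$w(s,x)\ \ge\ \ell(x):=\lambda-(\lambda+K)\frac{|x-b|}{r}.$$

*Proof.* Note that $\ell\le\lambda$, $\ell(b)=\lambda$ and $\ell(b\pm r)=-K$. If the conclusion fails, there are points

$$b-r<x_-<b<x_+<b+r\qquad\text{with}\qquad w(s,x_\pm)<\ell(x_\pm).$$

Let $Y$ be the union of the bottom of $R$ and the segment $[0,s)\times\{b\}$. This set is path connected, and $w<\lambda$ on it.

Apply Lemma 1 to $\ell-w$ in the left and right halves of $R$, on each of which $\ell$ is affine. It joins each point $(s,x_\pm)$ to the parabolic boundary of its half by a path on which $w<\ell$. This path cannot end on the outer side, where $\ell=-K$, or at $(s,b)$, where $w=\ell$. So it ends in $Y$. Connecting the two paths through $Y$ gives a path $\Gamma$ from $(s,x_-)$ to $(s,x_+)$ with

$$\theta:=\max_\Gamma w<\lambda .$$

Now apply Lemma 1 to $w-\theta$ in $R$, with $c=\lambda-\theta$. It gives a path from $(s,b)$ to $\partial_pR$ on which $w>\theta$. Its endpoints alternate with those of $\Gamma$ on $\partial R$, so it meets $\Gamma$. This contradicts the definition of $\theta$. ∎

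## 3. Proof of the theorem

Let $S(t)$ be the Neumann heat semigroup, which is a strongly continuous contraction semigroup on $L^1(\Omega)$. Its kernel $p(t,x,y)$ is nonnegative, has integral one in each space variable, and is continuous on $(0,\infty)\times\overline\Omega\times\overline\Omega$. On an interval this follows by reflecting the Gaussian. For general $\Omega$, see [7].

Duhamel's formula reads

$$
u_\varepsilon(t)=S(t)u^0_\varepsilon+\int_0^tS(t-s)f_\varepsilon(s)\,ds .
\tag{5}
$$

By (1), $f_\varepsilon\ge0$ and $\|f_\varepsilon\|_{L^1(Q_T)}\le C|\Omega|$. In particular $u_\varepsilon\ge-K$.

### Step 1. Compactness

In (5), multiply the kernel $p(t,x,y)$ by a continuous cutoff $\rho(t)\in[0,1]$ that vanishes for $t\le h/2$ and equals $1$ for $t\ge h$. This changes $u_\varepsilon$ by at most $h(\|u_\varepsilon^0\|_{L^1}+C|\Omega|)$ in $L^1(Q_T)$.

The new kernel is uniformly continuous for $|t|\le T$, and the data are bounded in $L^1$. So the modified functions are uniformly bounded and equicontinuous, and hence precompact by the Arzelà–Ascoli theorem. Since $h>0$ is arbitrary, $(u_\varepsilon)$ is precompact in $L^1(Q_T)$.

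### Step 2. Parts (a) and (b)

Write $u_m=u_{\varepsilon_m}$, and similarly for the other quantities. Pass to a subsequence such that $u_m\to u$ a.e. and $\chi_m\to\chi$ weakly-$*$ in $L^\infty$. Then $0\le\chi\le1$ and $\partial_t\chi\ge0$.

Identity (3) holds for $u_m,\chi_m,u^0_m,v^0_m$, and passes to the limit after integration against a test function of $t$. Thus (2) holds, and $\partial_tu-\Delta u=v^0\partial_t\chi\ge0$.

For a.e. $x$ we have $u_m(s,x)\to u(s,x)$ for a.e. $s$. If also $M(t,x)>0$, then (G2) gives $g_m(u_m(s,x))/\varepsilon_m\to\infty$ on a set of $s\in(0,t)$ of positive measure. By Fatou's lemma, $\chi_m(t,x)\to1$. This proves (a).

By (G1), for each $\delta>0$ there are numbers $\eta_m(\delta)\to0$ such that

$$
0\le\partial_t\chi_m\le \eta_m(\delta)\qquad\text{on }\{u_m<-\delta\}.
\tag{6}
$$

Suppose that $\partial_tu_m\ge0$. Then $M=u$ a.e. At a point where $u_m(t,x)\to u(t,x)<-\delta$, we have $u_m(\cdot,x)<-\delta$ on $(0,t)$ for large $m$. So $\chi_m(t,x)\to0$ by (6). This proves (b).

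### Step 3. A lower bound at a single time survives in the limit

Fix $T>0$. We claim that, along any subsequence,

$$
s_m\to s\in[0,T),\quad u_m(s_m)\ge\psi_m,\quad \psi_m\to\psi\text{ in }L^1(\Omega)
\quad\Longrightarrow\quad M(T,\cdot)\ge\psi\ \text{ a.e.}
\tag{7}
$$

Indeed, $f_m\ge0$ gives $u_m(t)\ge S(t-s_m)\psi_m$ for $t>s_m$. Hence, for a.e. $t\in(s,T)$,

$$M(T,\cdot)\ge u(t)\ge S(t-s)\psi\quad\text{a.e. in }\Omega .$$

Letting $t\downarrow s$ proves (7). Taking $s_m=0$ shows in particular that $M(T,\cdot)\ge u^0$ a.e.

### Step 4. Part (c)

Let $n=1$. Then $W^{2,1}_2(Q_T)\subset C(\overline{Q_T})$, so $u_m$ is continuous. Put $N=\min(M(T,\cdot),0)\in L^\infty(\Omega)$.

Almost every $b$ with $N(b)<0$ is a Lebesgue point of $N$. By Step 3, almost every such $b$ also has $u^0(b)<0$ and so satisfies the inequality in (4). Fix such a $b$. Choose $\delta,r>0$ such that $[b-r,b+r]\subset\Omega$ and

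$$
N(b)<-2\delta,\qquad u^0_m<-2\delta\ \text{ on }[b-r,b+r]\text{ for large }m.
\tag{8}
$$

First we remove the heat released at low temperature. Set

$$w_m(t)=u_m(t)-\int_0^tS(t-s)\big(f_m\mathbf 1_{\{u_m<-\delta\}}\big)(s)\,ds .$$

By (6), the removed source is at most $C\eta_m(\delta)$. So $w_m$ is continuous, $w_m(0)=u_m^0$, and

$$u_m-\delta<w_m\le u_m\quad\text{on }\overline{Q_T}\text{ for large }m.$$

By (5), $w_m\ge-K$. Moreover, $w_m$ is caloric in the open set $\{u_m<-\delta\}$, which contains $\{w_m<-2\delta\}$.

We claim that, for each $t<T$,

$$
u_m(\cdot,b)<-\delta\quad\text{on }[0,t]\text{ for all large }m.
\tag{9}
$$

Otherwise, for infinitely many $m$, the function $w_m(\cdot,b)$ reaches $\lambda=-2\delta$ at a first time $s_m\in(0,t]$. Lemma 2 gives

$$u_m(s_m)\ge w_m(s_m)\ge\ell\quad\text{on }I,$$

where $I$ is $[b-r,b]$ or $[b,b+r]$, and $\ell$ does not depend on $m$. Along a subsequence, $I$ is fixed and $s_m$ converges.

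Apply (7) with $\psi_m=\psi$ equal to $\ell$ on $I$ and to $-K$ elsewhere. Since $\ell<0$, we obtain $N\ge\ell$ a.e. on $I$. As $b$ is a Lebesgue point, $N(b)\ge\ell(b)=-2\delta$. This contradicts (8) and proves (9).

By (9) and (6), $\chi_m(t,b)\to0$ for every $t<T$. By dominated convergence, $\chi=0$ a.e. on $(0,T)\times\{M(T,\cdot)<0\}$.

Finally, let $T$ range over the positive rationals. Since $M$ is nondecreasing in $t$, these sets cover $\{M<0\}$, except for at most one time for each $x$. Hence $\chi=0$ a.e. on $\{M<0\}$. The theorem is proved. ∎

---

## Appendix A. The initial condition is not a trace

By (3) and the monotonicity of $\chi$, the essential limit $u(0+)=u^0+v^0\chi(0+)$ exists in the sense of distributions. It need not belong to $u^0+v^0H(u^0)$, because a cold interval can ignite instantly.

**Proposition A.** *Let $\Omega=(-1,1)$, $u^0_\varepsilon(x)=-x$, $v^0_\varepsilon=V$ and $g_\varepsilon=\mathbf 1_{(0,\infty)}$. If the constant $V$ is large enough, every limit satisfies $u(0+)\ge0$ on $(0,\frac12)$. On that interval $u^0+v^0H(u^0)=-x<0$.*

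These data satisfy all the hypotheses of [1, Theorem 5.1]. For existence of $u_\varepsilon$, see [2, Remark 3.1].

*Proof.* Write $U=u_\varepsilon$. We first show that

$$
U(s,y)>0\quad\Longrightarrow\quad U(s,\cdot)>0\ \text{ on }(-1,y).
\tag{10}
$$

This is clear for $s=0$, so let $s>0$. Suppose that $U(s,x)<0\le U(s,y)$ with $x<y$. After even reflection, the proof of Lemma 1 treats lateral points as interior points. Under Neumann conditions it therefore gives paths that end at $t=0$.

Applied to $-U$, it joins $(s,x)$ to some $(0,x')$ by a path on which $U\le\theta$, for some $\theta<0$. Applied to $U-\theta$, it joins $(s,y)$ to some $(0,y')$ by a path on which $U>\theta$. Since $u^0$ is decreasing, $y'<x'$. The two paths must then meet, which is impossible.

Consequently, if $U(s,y)>0$, then $U\ge0$ on $[s-\eta,s]\times[-1,y]$ for small $\eta$. The strong minimum principle gives (10).

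Put $r=\sqrt\varepsilon$ and $T_k=\inf\{t:U(t,kr)>0\}$, so that $T_{-2}=T_{-1}=0$. By (10), nothing burns to the right of $kr$ before time $T_k$. We prove by induction that

$$T_{k+1}\le T_k+\varepsilon\qquad\text{for }-1\le k\le \frac1{2r}.$$

Assume $T_k\le T_{k-1}+\varepsilon<\infty$. Take $s<T_k+\varepsilon$ with $U(s,kr)>0$, and let $J=[(k-1)r,(k-\frac12)r]$. Then $U(s,\cdot)>0$ on $J$, and $1-\chi_\varepsilon\ge e^{-3}$ on $[s,s+\varepsilon]\times J$. If $0<\tau\le\varepsilon$ and $U>0$ on $[s,s+\tau)\times J$, Duhamel's formula gives

$$U(s+\tau)\ \ge\ \frac{V}{e^3\varepsilon}\int_0^\tau S(\sigma)\mathbf 1_J\,d\sigma-S(\tau)\mathbf 1_{(kr,1)}.$$

The Neumann kernel dominates the Gaussian. So, for an absolute constant $c_0>0$, the first term is at least $c_0V\tau/\varepsilon$ on $J$. For $\tau=\varepsilon$ it is also at least $c_0V$ at $(k+1)r$.

The subtracted term is at most $1$. On $J$ it is at most the mass outside $[-r/2,r/2]$ of a centred Gaussian of variance $2\tau$, hence at most $8\tau/\varepsilon$.

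If $c_0V>8$, then $U$ has no first zero in $[s,s+\varepsilon]\times J$, and $U(s+\varepsilon,(k+1)r)>0$. Letting $s\to T_k$ completes the induction.

By (10), there are thus times $s_\varepsilon=O(\sqrt\varepsilon)$ with $u_\varepsilon(s_\varepsilon)\ge-\mathbf 1_{(1/2,1)}$. As in Step 3, $u(t)\ge-S(t)\mathbf 1_{(1/2,1)}$ for a.e. $t>0$. Let $t\downarrow0$. ∎

## Appendix B. Pulsating waves

Theorems 7.1 and 8.1 of [1] state that pulsating waves exist for periodic Hölder continuous $v^0\ge1$, and that they are planar when $v^0$ is constant. The existence proof there approximates by the fronts of Berestycki and Hamel [8] and uses Harnack and blow-up arguments.

We keep two ideas from [1]: the reduction to an obstacle problem, and the use of subcaloric differences. We solve the obstacle problem directly by the classical penalty method.

Let $v^0\ge1$ be bounded, measurable and $\mathbb Z^n$-periodic, with mean $\mu$. Fix a unit vector $e$ and $c>0$, and put $\xi=x\cdot e-ct$ and $L=\partial_t-\Delta$. Call $F$ *pulsating* if $F(t,x+k)=F(t-e\cdot k/c,x)$ for all $k\in\mathbb Z^n$.

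**Theorem B.** *There is a pulsating function $u$ on $\mathbb R\times\mathbb R^n$ with*

$$Lu=v^0\partial_t\mathbf 1_{\{u\ge0\}},\qquad \partial_tu\ge0,\qquad-\mu\le u\le0,$$

*such that $u=0$ for $\xi\le0$ and $u\to-\mu$ uniformly as $\xi\to\infty$. It is unique up to translation in time. For constant $v^0$ it is planar.*

*Proof of existence.* Let $\psi$ be a bounded periodic solution of $\Delta\psi=v^0-\mu$. Put

$$h=\psi+\mu\xi/c,\qquad \bar h=h+Ae^{-c\xi},$$

with $A>0$ so large that $\bar h\ge0$. Then $Lh=L\bar h=-v^0$. For $j\ge1$, define the order-preserving map

$$\mathcal T_jF(t)=\int_0^\infty e^{-js}e^{s\Delta}\big(jF_+(t-s)-v^0\big)\,ds .$$

If $F_+$ is replaced by $F$ in this formula, both $h$ and $\bar h$ are fixed points. Hence $\mathcal T_jh\ge h$ and $\mathcal T_j\bar h=\bar h$. The iterates of $h$ therefore increase to a fixed point $w_j$ with $h\le w_j\le\bar h$. It is pulsating, and convex and nonincreasing in $t$, because $h$ has these properties and $\mathcal T_j$ preserves them.

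The fixed point equation gives $w_j\ge-\|v^0\|_\infty/j$. So $Lw_j=j(w_j)_--v^0$ is bounded uniformly in $j$. By interior $W^{2,1}_p$ estimates, a subsequence converges locally uniformly to some $w\ge0$ in $W^{2,1}_{p,\mathrm{loc}}$. We have $Lw=-v^0$ on $\{w>0\}$ and $Lw=0$ a.e. on $\{w=0\}$. Thus

$$
Lw=-v^0\mathbf 1_{\{w>0\}}.
\tag{11}
$$

By monotonicity in $t$, $w\le B:=\|\psi\|_\infty+A$ on $\{\xi\le0\}$. Let $\rho^2=(2n+1)B$ and suppose that $\xi(t_0,x_0)\le-c\rho^2-\rho$. On the cylinder $[t_0-\rho^2,t_0]\times\overline{B_\rho(x_0)}$, compare $w$ with

$$q=\frac{|x-x_0|^2+t_0-t}{2n+1}.$$

We have $w\le q$ on the parabolic boundary, and $L(w-q)=1-v^0\le0$ where $w>q$. The maximum principle gives $w(t_0,x_0)=0$. So $w$ vanishes for all sufficiently negative $\xi$.

Let $u$ be the right time derivative of $w$. By convexity, $u$ is nondecreasing in $t$ and $\{u<0\}=\{w>0\}$. Differentiating (11) gives the equation for $u$. Convexity also gives

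$$w(t)-w(t-1)\le u(t)\le w(t+1)-w(t).$$

Since $0\le w-h\le Ae^{-c\xi}$, both bounds tend to $-\mu$ uniformly as $\xi\to\infty$. Hence $u\to-\mu$ and $-\mu\le u\le0$. A time translation makes $u=0$ for $\xi\le0$.

*Proof of uniqueness.* Given two solutions, put $w_i=-\int_t^\infty u_i$ and $d=w_1-w_2$. Since $u_i$ is monotone in $t$, we have $\{w_i>0\}=\{u_i<0\}$ up to a null set. Integration in time shows that $w_i$ satisfies (11).

For large $\xi$, the function $d$ is caloric, with $d_t=o(1)$ and $d=o(\xi)$. Interior estimates on cylinders of radius $\sqrt\xi$ give $D_x^2d=o(1)$. Since $d$ is pulsating, $d(t,x+k)-d(t,x)=o(1)$ for each $k\in\mathbb Z^n$. Taylor's formula then gives $\nabla d=o(1)$.

In the coordinates $(\xi,x)$, a pulsating function $F$ is periodic in $x$. Its mean $\langle F\rangle(\xi)$ over a period cell satisfies

$$\langle LF\rangle=-\langle F\rangle''-c\langle F\rangle' .$$

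Hence $\langle d\rangle=a_0+a_1e^{-c\xi}$ for large $\xi$. As $d_t$ and $\nabla d$ tend to zero, $d\to a_0$ uniformly. Translating $w_2$ in time by $\tau$ changes $a_0$ by $\mu\tau$, so we may assume $a_0=0$.

By (11), $d\,Ld\le0$, so Kato's inequality gives $L|d|\le0$. Thus $y=\langle|d|\rangle$ satisfies $(e^{c\xi}y')'\ge0$ in distributions. It vanishes near $-\infty$, so it is nondecreasing. It tends to $0$ at $+\infty$, so $d=0$.

For constant $v^0$, the planar wave $-\mu(1-e^{-c\xi})_+$ is a solution. Every solution is therefore a translate of it. ∎
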